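\documentclass[journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\lu}{\rightrightarrows}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{Sampled-data implementation of derivative-dependent control without the relative degree restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a stabilizing controller that involves output derivatives can be replaced by a sampled-data controller with artificial delays. The plant is any multivariable LTI system, and the derivatives may have any order. First, we prove that a stabilizing implementation with constant gains exists if and only if $\det(-A-B\bar K_0C)>0$, where $\bar K_0$ is the proportional gain. In this case, a fixed number of vanishing delays achieves every decay rate below the original one. Then, we show that if the derivatives raise the order of the closed-loop system, the least number of sampling intervals that the controller must look back is of order $\log(1/h)$, where $h$ is the sampling period. Finally, we remove the determinant condition: with gains of period three, every stabilizing derivative-dependent controller can be implemented. Period two is not enough.
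\end{abstract}

\section{Introduction}
A feedback that involves output derivatives is usually realized through differences of past outputs. For plants of relative degree $r$ and at most $r-1$ derivatives, small delays are known to retain stability \cite{Niculescu2004,Karafyllis2008,French2009,Fridman2017}. The sampled-data problem was treated by Selivanov and Fridman \cite[Theorem~1]{SF1}: with $r-1$ suitable delays, any decay rate below the original one is recovered under fast sampling. They later showed that consecutive samples suffice \cite{SF2}. Both papers give linear matrix inequalities (LMIs) for the sampling period.

With $r$ or more derivatives, the input appears on both sides of the control law, and accurate approximations can be destabilizing. This has been studied mainly for the first derivative \cite{Georgiou1989,Kokame2001,Michiels2009,Appeltans2022}. In particular, a fast first-order filter retains stability if $B\bar K_1C-I$ is Hurwitz, where $\bar K_1$ is the derivative gain \cite{Appeltans2022}. Liu, Wu, and Zhang \cite{Liu2026} recently proved that, apart from boundary cases, the sampled backward difference in a PID controller retains stability if and only if $CB\bar K_1$ is Schur. These two criteria concern prescribed approximations. They do not say whether another approximation works.

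In this paper, we answer this question for all plants and all orders of derivatives. In Section~\ref{sec:2}, we show that, for constant gains, the only obstacle is the sign of one determinant. This is the familiar odd number limitation \cite{Ushio1996,Michiels2009}; the new part is that there is no other obstacle. We also bound the required memory from both sides. In Section~\ref{sec:3}, we show that gains of period three always succeed. Time-varying gains are known to overcome limitations of time-invariant feedback \cite{KPT1985,Schuster1997}, and with artificial delays they stabilize every controllable and observable plant \cite{Zhang2026}. Here, the controller must in addition approximate the given law at every sampling instant.

The proofs are algebraic. They adapt three classical ideas: reduction to one input by a generic feedback \cite{Davison1973}, the limit of the sampling zeros \cite{Astrom1984}, and interpolation by zero-free functions \cite{Youla1974}. Our theorems establish existence. They do not estimate the admissible sampling period or minimize the number of delays, so \cite{SF1,SF2} remain more explicit in their setting.

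\textit{Notations:} $\N_0=\N\cup\{0\}$, $\be_j$ is the $j$th unit vector, and $\cO$ is the ring of real power series in $h$ that converge near $0$. Limits are taken as $h\to0^+$. We write $f\asymp g$ if $f/g$ stays between two \emph{positive} constants.

\subsection*{Auxiliary lemmas}
\begin{lemma}[Eulerian polynomials \cite{Astrom1984,Petersen2015}]\label{lem:Euler}
For $r\in\N$,
\begin{equation*}\textstyle
\psi_0(w)=\frac{(1-w)^{r+1}}{r!}\sum_{k\ge1}k^rw^k
\end{equation*}
is a polynomial of degree $r$ with $\psi_0(0)=0$ and $\psi_0(1)=1$. Its coefficients of $w,\ldots,w^r$ are positive, and its zeros are real, simple, and nonpositive.
\end{lemma}

\begin{lemma}[Zero-free interpolation]\label{lem:int}
Fix distinct $z_0,\ldots,z_r\in\R$ and $M>1$. There is $M'$ such that any values from $[1/M,M]$ at any real nodes close enough to $z_0,\ldots,z_r$ are interpolated by a real polynomial $U$ with $\deg U\le M'$ and $1/M'\le|U(w)|\le M'$ for $|w|\le2$.
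\end{lemma}

{\em Proof.} The Lagrange interpolants $\ell$ of the logarithms of the values are uniformly bounded on a disc containing the nodes and $\{|w|\le2\}$. Approximate $e^{\ell}$ on this disc by $\sum_{k\le M_1}\ell^k/k!$ with a large fixed $M_1$, and add the Lagrange interpolant of the small errors at the nodes.\hfill$\square$

\begin{lemma}\label{lem:Phi}
For each $j\in\N$, there is a real polynomial $\Phi$ with $\Phi(0)>0$, without zeros in $|w|\le1$, and such that $1+s^j\Phi(e^{-s})\ne0$ for $\re s\ge0$.
\end{lemma}

{\em Proof.} For large $\gamma$, the polynomial $s^j+\gamma(1+s)^{j-1}$ is Hurwitz, since $j-1$ roots are near $-1$ and all roots sum to $-\gamma$. For $\re s\ge0$, we have $|1-e^{-Ts}|\le T|s|$. Hence, the zeros of $s^j+\gamma(1+(1-e^{-Ts})/T)^{j-1}$ in this half-plane are bounded uniformly in $T>0$. Letting $T\to0$ shows that there are none for small $T$. Replacing $s$ by $s/T$, we find that $\Phi_*(w)=(\gamma T)^{-1}(1+T-w)^{1-j}$ satisfies $1+s^j\Phi_*(e^{-s})\neq0$, and therefore $|1+s^j\Phi_*(e^{-s})|\ge\mathrm{const}\cdot(1+|s|)^j$, for $\re s\ge0$. Take for $\Phi$ a Taylor polynomial of $\Phi_*$ of high order.\hfill$\square$

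\section{Derivative-dependent control of arbitrary order}\label{sec:2}
The plant is
\begin{equation}\label{LTI}
\begin{aligned}
\dot x(t)&=Ax(t)+Bu(t),\\
y(t)&=Cx(t),
\end{aligned}\qquad x\in\R^n,\ u\in\R^m,\ y\in\R^l.
\end{equation}
We exclude the trivial case of zero transfer matrix and denote by $r\ge1$ the least integer with $CA^{r-1}B\ne0$. The given controller is
\begin{equation}\label{ideal}\textstyle
u(t)=\sum_{j=0}^p\bar K_jy^{(j)}(t),\qquad\bar K_j\in\R^{m\times l},
\end{equation}
where $p\in\N_0$ is arbitrary. With $\bar K(s)=\sum_j\bar K_js^j$, the characteristic polynomial of \eqref{LTI}, \eqref{ideal} is
\begin{equation}\label{chi}
\chi(s)=\det(sI-A-B\bar K(s)C)=cs^\nu+\cdots,\quad c\neq0.
\end{equation}
We say that \eqref{ideal} \emph{stabilizes} \eqref{LTI} \emph{with a decay rate} $\alpha'>0$ if $\chi\not\equiv0$ and all roots of $\chi$ satisfy $\re s\le-\alpha'$. Then $\chi(0)\ne0$ has the sign of $c$. The order $\nu$ may differ from $n$.

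As in \cite{SF1}, we replace \eqref{ideal} by
\begin{equation}\label{SD}\textstyle
u(t)=\sum_{i=0}^NK_iy(t_k-q_ih),\quad t\in[t_k,t_{k+1}),
\end{equation}
where $t_k=kh$, $k\in\N_0$, and $0=q_0<\cdots<q_N$ are integers. We call $N$ the \emph{number of delays} and $q_N$ the \emph{memory depth}. Let $K_h(w)=\sum_iK_iw^{q_i}$. A family of controllers \eqref{SD}, defined for all small $h>0$, is an \emph{implementation} of \eqref{ideal} if
\begin{equation}\label{impl}
q_Nh\to0,\qquad K_h(e^{-hs})\to\bar K(s),
\end{equation}
uniformly for $s$ in compact subsets of $\C$. It \emph{preserves the decay rate} if, for each $\alpha\in(0,\alpha')$ and all small enough $h$, the system \eqref{LTI}, \eqref{SD} is exponentially stable with the decay rate $\alpha$. Stability refers to arbitrary $x(0)$ and arbitrary stored samples $y(t_k)$, $k<0$.

\begin{remark}
The controllers of \cite{SF1,SF2} satisfy \eqref{impl}. For bounded $N$, \eqref{impl} implies $\sum_iK_iy(t-q_ih)\to\sum_j\bar K_jy^{(j)}(t)$ for every smooth $y$. Indeed, it gives this for polynomials, and $y$ can be replaced by its interpolation polynomial, which tends to a Taylor polynomial of $y$ at $t$.
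\end{remark}

\subsection{Stability conditions}
The samples satisfy $x(t_{k+1})=e^{Ah}x(t_k)+h\Gamma Bu(t_k)$, where $\Gamma=\int_0^1e^{Ah\theta}d\theta$. The variable $w$ stands for the one-step delay, and
\begin{equation*}
\delta=(1-w)/h
\end{equation*}
for the backward difference. Polynomials in $w$ are also regarded as polynomials in $\delta$. We write $f\lu g$ if $f(1-h\delta)\to g(\delta)$ uniformly for $\delta$ in compact subsets of $\C$. The maps $s\mapsto(1-e^{-hs})/h$ and their inverses tend to the identity, so the second condition in \eqref{impl} means $K_h\lu\bar K$. Define
\begin{equation}\label{Dd}
D[K]=\delta I-w\Gamma(A+BKC),\quad d[K]=\det D[K].
\end{equation}
Since $hD[K]=I-we^{Ah}-hw\Gamma BKC$, every implementation satisfies
\begin{equation}\label{Delta}
\Delta_h:=h^nd[K_h],\qquad\Delta_h(0)=1,\qquad d[K_h]\lu\chi.
\end{equation}
For $X(w)=\sum_{k\ge0}x(t_k)w^k$, the product $D[K_h]X$ is a polynomial determined by the initial data. Thus, \eqref{LTI}, \eqref{SD} is exponentially stable with the decay rate $\alpha$ if $\Delta_h$ has no zeros in
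\begin{equation*}
\cD_\alpha=\{w\in\C\mid|w|\le e^{\alpha h}\}.
\end{equation*}
Conversely, a zero $w_*$ gives a solution $x(t_k)=w_*^{-k}x_*$, $x_*\ne0$.

\begin{theorem}\label{th:1}
Let the controller \eqref{ideal}, of any order $p$, stabilize \eqref{LTI} with a decay rate $\alpha'>0$.
\begin{itemize}
\item[(i)] If
\begin{equation}\label{sign}
\det(-A-B\bar K_0C)>0,
\end{equation}
then \eqref{ideal} has an implementation \eqref{SD} that preserves the decay rate and whose number of delays is bounded independently of $h$.
\item[(ii)] If \eqref{sign} fails, then every implementation \eqref{SD} is unstable for all small $h$.
\end{itemize}
\end{theorem}

{\em Proof} is given in Appendix~\ref{app:1}.

\begin{remark}
Condition \eqref{sign} is equivalent to $c>0$. If $p\le r-1$, as in \cite{SF1,SF2}, then $\bar K(s)C(sI-A)^{-1}B$ is strictly proper. Hence, $\nu=n$, $c=1$, and \eqref{sign} always holds. If $p=r$ and $I-\bar K_rCA^{r-1}B$ is invertible, then $\nu=n$ and \eqref{sign} becomes $\det(I-\bar K_rCA^{r-1}B)>0$. For $r=1$, this is weaker than the spectral conditions of \cite{Appeltans2022,Liu2026}.
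\end{remark}

\subsection{Memory depth}
The delays in Theorem~\ref{th:1} are few, but they may span many sampling intervals. The next theorem shows how far this can be avoided.

\begin{theorem}\label{th:2}
Let \eqref{ideal} stabilize \eqref{LTI} with a decay rate $\alpha'>0$, and let \eqref{sign} hold.
\begin{itemize}
\item[(i)] If $n-r\le\nu\le n$, then some implementation with bounded $q_N$ preserves the decay rate.
\item[(ii)] If $\nu>n$, then every implementation that is stable for all small $h$ satisfies
\begin{equation}\label{lower}
q_N\ge\frac{\nu-n}{\min\{m,l\}}\log_2\frac1h-O(1),
\end{equation}
and some implementation that preserves the decay rate satisfies
\begin{equation}\label{upper}
q_N\le r(\nu-n)\log_2\frac1h+O(1).
\end{equation}
\end{itemize}
\end{theorem}

{\em Proof} is given in Appendix~\ref{app:2}.

\begin{remark}
The bounds \eqref{lower} and \eqref{upper} always have the same order. They agree up to $O(1)$ if $r=1$ and the plant has one input or one output. We do not determine the best constant in the other cases, or the least memory depth for $\nu<n-r$.
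\end{remark}

\subsection{Example}
For $\dot y=u$, the controller $u=-y-\dot y-\ddot y$ gives $\chi=(s+1)^2$. Here, $n=r=1$, $\nu=2$, and \eqref{sign} holds. By \eqref{lower}, no implementation with a bounded memory depth is stable. Since $\Delta_h=1-w-hwK_h$, any real polynomial $\Delta_h$ with $\Delta_h(0)=1$ can be assigned. It defines an implementation if $\Delta_h/h\lu\chi$ and $h\deg\Delta_h\to0$.

Take $\Delta_h=(1-\theta w^q)^2$ with $\theta=1-\sqrt h$ and $q=\lfloor h^{-1/2}\rfloor$. It has no zeros in $\cD_1$ and corresponds to two delays:
\begin{equation*}
u(t_k)=\frac{-y(t_k)+2\theta y(t_{k-q+1})-\theta^2y(t_{k-2q+1})}{h}.
\end{equation*}
Alternatively, take $\Delta_h=(1-e^{-h}w)^2(1+\vartheta w)^M$ with $M=\lceil\log_2(1/h)\rceil+1$ and $\vartheta=h^{-1/M}-1$. This also preserves the decay rate, and $q_N=M+1$. For $h=10^{-4}$, the two memory depths are $199$ and $16$.

\section{Implementation with periodic gains}\label{sec:3}
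Now let the gains depend on $k$ with a period $T\in\N$:
\begin{equation}\label{periodic}\textstyle
u(t)=\sum_{i=0}^NK_i^{(k\bmod T)}y(t_k-q_ih),\quad t\in[t_k,t_{k+1}).
\end{equation}
We call \eqref{periodic} a \emph{$T$-periodic implementation} of \eqref{ideal} if \emph{each} of the $T$ polynomials $K_h^{(j)}(w)=\sum_iK_i^{(j)}w^{q_i}$ satisfies \eqref{impl}.

\subsection{Stability conditions}
\begin{theorem}\label{th:3}\
\begin{itemize}
\item[(i)] Every controller \eqref{ideal} that stabilizes \eqref{LTI} with a decay rate $\alpha'>0$ has a $3$-periodic implementation that preserves the decay rate and whose number of delays is bounded independently of $h$.
\item[(ii)] The controller
\begin{equation}\label{ex2}
u=y+\dot y+2\ddot y
\end{equation}
stabilizes $\ddot y=u$, but each of its $2$-periodic implementations is unstable for all small $h$.
\end{itemize}
\end{theorem}

{\em Proof} is given in Appendix~\ref{app:3}.

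\begin{remark}[PID control]
Theorems~\ref{th:1}, \ref{th:2}, and \ref{th:3}(i) remain valid if \eqref{ideal} also contains $\bar K_I\xi$, where $\dot\xi=y$ is realized as $\xi_{k+1}=\xi_k+hy(t_k)$. One takes $(x,\xi)$ as the state and $(y,\xi)$ as the output, and replaces $\Gamma A$, $\Gamma B$ in \eqref{Dd} by $\left[\begin{smallmatrix}\Gamma A&0\\C&0\end{smallmatrix}\right]$, $\left[\begin{smallmatrix}\Gamma B\\0\end{smallmatrix}\right]$. If $(A,B,C)$ is minimal, so is the extended system, because $\chi(0)\ne0$. The polynomials $a$, $\beta$, and $b$ of Appendix~\ref{app:1} are multiplied by $\delta^l$, and the proofs are otherwise unchanged. In particular, a stabilizing multivariable PID controller with $\det(I-\bar K_1CB)\ne0$ has a stabilizing implementation with constant gains if and only if this determinant is positive.
\end{remark}

\subsection{Example}
For $\ddot y=u$ and \eqref{ex2}, we have $\chi=-(s^2+s+1)$, so \eqref{sign} fails. Let $y_k=y(t_k)$, $\delta y_k=(y_k-y_{k-1})/h$, and
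\begin{equation*}
u(t_k)=y_k+\delta y_k+2\delta^2y_k-\iota_kh\,(5\delta^3y_k+3\delta^3y_{k-1}),
\end{equation*}
where $\iota_k=1$ if $3$ divides $k$, and $\iota_k=0$ otherwise. This is a $3$-periodic implementation. Its stability is decided by the determinant $\Xi$ in \eqref{Xi} with
\begin{equation*}
\beta=\tfrac12w(1+w),\quad d[K]=\delta^2-\beta(1+\delta+2\delta^2),
\end{equation*}
and $\varphi=-h\delta^3(5+3w)$. Direct calculation shows that $h^6\Xi$ is a polynomial in $w^3$ of bounded degree that tends to $(1-w^3)^2$, and that $h^4\Xi\lu-9\chi$. Thus, two zeros $w^3$ correspond to the roots of $\chi$, and the others tend to infinity. Every decay rate $\alpha<1/2$ is achieved for small $h$.

\appendices
\section{Proof of Theorem~\ref{th:1}}\label{app:1}
(i) In Steps 1--4, we reduce the choice of $K_h$ to that of one scalar polynomial. In Steps 5 and 6, we construct this polynomial. These six steps do not use \eqref{sign}. Explicit arguments, as in $V(1)$, are values of $w$ unless stated otherwise.

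\subsubsection*{Step 1 (Minimality)}
By the Kalman decomposition, the closed loop under any output feedback is a cascade of the uncontrollable part, the minimal part with this feedback, and the unobservable part. The eigenvalues of the first and the last parts are roots of $\chi$. Removing these parts changes neither $r$, $c$, $\nu-n$, nor the achievability of a rate $\alpha<\alpha'$. So we assume that $(A,B,C)$ is minimal.

\subsubsection*{Step 2 (A perturbation that keeps $\chi$)}
Consider the real polynomial matrices $L(s,\varepsilon)$ such that $L(s,0)=\bar K(s)$ and $\bar D(s)=sI-A-BL(s,\varepsilon)C$ has the determinant $\chi(s)$. Choose one that maximizes the sum of the ranks of $\bar D(s_*)$ over the roots $s_*$ of $\chi$, the ranks being taken over $\C(\varepsilon)$. We claim that all these ranks equal $n-1$.

Suppose that $\dim\ker\bar D(s_*)\ge2$. By controllability, some column $B\be_j$ is outside the range of $\bar D(s_*)$. By observability, $\dim C\ker\bar D(s_*)\ge2$. Divide $C\adj(\bar D)B\be_j$ by the highest possible power of the real minimal polynomial of $s_*$. This gives a real polynomial vector $z$ with $z(s_*)\ne0$. (If the original vector is zero, take $z=\be_1$.) The vectors $z_i\be_k-z_k\be_i$ are orthogonal to $z$, and at $s_*$ they span a hyperplane. Hence, one of them, say $\zeta$, does not annihilate $C\ker\bar D(s_*)$. Replace $L$ by $L+t\varepsilon\be_j\zeta^T$, $t\in\R\setminus\{0\}$. The determinant is unchanged, because $\zeta^TC\adj(\bar D)B\be_j=0$. The rank at $s_*$ increases, and, for all but finitely many $t$, no other rank decreases. This contradiction proves the claim.

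Thus, $\adj\bar D(s_*)$ is the product of a nonzero right null vector and a nonzero left null vector of $\bar D(s_*)$. Minimality gives $C\adj(\bar D(s_*))B\ne0$. A real vector space is not a finite union of proper subspaces. So, after constant changes of the input and output coordinates,
\begin{equation}\label{coord}
(CA^{r-1}B)_{11}=1,\qquad C\adj(\bar D(s_*))B\be_1\ne0
\end{equation}
for all roots $s_*$ of $\chi$.

\subsubsection*{Step 3 (Sampling zeros)}
Let $G[K]=wC\adj(D[K])\Gamma B$, $a=d[0]$, $\beta=G_{11}[0]$, and $n_0=n-r$. The polynomial $a=\det(\delta e^{Ah}-\Gamma A)\in\cO[\delta]$ has degree $n$, and its leading coefficient is invertible in $\cO$. Moreover, $h^na\to(1-w)^n$ as a polynomial in $w$.

At $h=0$, $\beta\in\cO[\delta]$ is a monic polynomial $b_0$ of degree $n_0$. Hence,
\begin{equation}\label{beta}
\beta=b\psi,\quad b=b_0+O(h),\quad\psi=1+O(h),
\end{equation}
where $b,\psi\in\cO[\delta]$, $\deg b=n_0$, $\deg\psi\le r$, and $\psi=1$ at $\delta=0$. This is Hensel's lemma. It follows from the analytic implicit function theorem, since the linearized problem is division by $b_0$ with a remainder.

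The $(1,1)$ entry of the step response of \eqref{LTI} is $Y(t)=t^r/r!+O(t^{r+1})$, and $\beta/a=(1-w)\sum_{k\ge1}Y(kh)w^k$. Comparing the coefficients of the powers of $w$, we obtain $h^{n_0}\beta\to(1-w)^{n_0}\psi_0$. Since $h^{n_0}b\to(1-w)^{n_0}$, we have $\psi\to\psi_0$ as a polynomial in $w$. By Lemma~\ref{lem:Euler}, for small $h$:
\begin{itemize}
\item $\psi(0)=0$, $\psi(1)=1$, and the coefficients of $w,\ldots,w^r$ in $\psi$ have positive limits;
\item the zeros $w_1,\ldots,w_r$ of $\psi$ are real and simple, with distinct nonpositive limits.
\end{itemize}
The zeros of $b$ are bounded in $\delta$, so $b$ and $\psi$ are coprime.

\subsubsection*{Step 4 (Reduction to a scalar polynomial)}
Let $\mathcal G=G[0]/a$. The determinant and inversion formulas give
\begin{gather}
d[K]=a\det(I-\mathcal GK),\notag\\
d[K+\be_1v^T]=d[K]-v^TG[K]\be_1,\label{rank1}\\
d[K]\,G[0]=(aI-G[0]K)\,G[K].\label{ident}
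\end{gather}
Let $\F$ be the fraction field of $\cO[\varepsilon]$, and treat the entries of $K$ as indeterminates over $\F(\delta)$. Bring $\mathcal G\neq0$ to its rank normal form. Then an invertible affine change of these indeterminates turns $d[K]/a$ into the determinant of a matrix of independent variables. So $d[K]$ is irreducible. The polynomial $G_{11}[K]=-\partial d[K]/\partial K_{11}$ is nonzero and has a lower degree. Therefore, the two are coprime.

Substitute
\begin{equation*}
K=K^\circ:=\psi\,(L(\delta,\varepsilon)+hE),
\end{equation*}
where $E$ is a matrix of new indeterminates. This is again an invertible affine change. Hence, the greatest common divisor of $d[K^\circ]$ and $G_{11}[K^\circ]$ in $\F[\delta,E]$ does not depend on $E$. Each of its roots $\delta_*$, in the algebraic closure of $\F$, is a root of $a$, as is seen by taking $E=-L(\delta_*,\varepsilon)/h$. After division by this divisor, the two polynomials are coprime in $\F(E)[\delta]$. So a combination of them, with coefficients in $\F[\delta,E]$, is a nonzero polynomial in $E$ alone. Fix a real matrix $E$ at which it does not vanish, and put
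\begin{equation*}
d^\circ=d[K^\circ],\qquad g=G[K^\circ]\be_1.
\end{equation*}
Then every common root of $d^\circ$ and $g_1$ is a root of $a$.

Let $\mathcal I$ be the ideal of $\mathcal R=\cO[\varepsilon,\delta]$ generated by $d^\circ,g_1,\ldots,g_l$. At $h=0$, we have $d^\circ=\chi$, and by \eqref{coord} the generators are coprime in $\R(\varepsilon)[\delta]$. Thus, $\mathcal I$ contains an element $\mu_1+h\mu$ with $0\ne\mu_1\in\R[\varepsilon]$, $\mu\in\mathcal R$. Multiplication by this element on the free $\cO[\varepsilon]$-module $\mathcal R/(a)$ has the determinant $\mu_1^n+O(h)\ne0$. So it has no common root with $a$. Consequently, the generators of $\mathcal I$ are coprime in $\F[\delta]$, and $\mathcal I$ contains $h^M\mu_2$, where $\mu_2\in\cO[\varepsilon]$ is nonzero at $h=0$. Since $\mu_1\equiv-h\mu$ modulo $\mathcal I$, we obtain $\mu_1^M\mu_2\in\mathcal I$.

By \eqref{ident}, $d^\circ\beta$ is a combination of $g_1,\ldots,g_l$ over $\mathcal R$. Hence, so is $\mu_1^M\mu_2\beta$. For every small real $\varepsilon>0$, the factor $\mu_1^M\mu_2$ is invertible in $\cO$. This gives $v\in\cO[\delta]^l$ with $v^Tg=\beta$. By \eqref{rank1}, for every scalar polynomial $f$,
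\begin{equation}\label{scalar}
d[K^\circ+f\be_1v^T]=d^\circ-b\psi f.
\end{equation}
The degrees of $K^\circ$, $v$, and $d^\circ$ are bounded independently of $\varepsilon$. Moreover, $d^\circ=\chi+O(h)$ in $\cO[\delta]$, and $d^\circ(w_i)=a(w_i)$ because $K^\circ(w_i)=0$.

We fix such an $\varepsilon$ until Step~7. A degree or a number of monomials in $w$ is called \emph{uniformly bounded} if, for small $h$, it has a bound that depends neither on $h$ nor on $\varepsilon$.

\subsubsection*{Step 5 (Assignment)}
Write $\chi=\rho_0+b_0\kappa$ with $\deg\rho_0<n_0$. If $\nu\ge n_0$, then $\kappa$ has the degree $\nu-n_0$ and the leading coefficient $c$. Otherwise, $\kappa=0$. Let $V$ and $F$ be real polynomials, depending on $h$ but not on $\varepsilon$, such that $V(1)$ is bounded away from zero and, for $i=1,\ldots,r$,
\begin{equation}\label{VF}
\begin{gathered}
V(w_i)=1,\qquad\tilde V:=V/V(1)\lu1,\\
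F\lu\kappa,\qquad h^rF(w_i)\asymp V(1).
\end{gathered}
\end{equation}
Let $\rho$, $\deg\rho<n_0$, be the Hermite interpolant of $d^\circ/\tilde V$ at the zeros of $b$ (with $\rho=0$ if $n_0=0$). Hermite's integral formula on a large fixed circle in the $\delta$-plane gives $\rho\to\rho_0$ as a polynomial in $\delta$. We look for $U$ with $U(1)=1$ and
\begin{equation*}
U(w_i)=\frac{V(1)a-\rho}{bF}(w_i)=\frac{V(1)(1-w_i)^r}{h^rF(w_i)}(1+o(1)).
\end{equation*}
By \eqref{VF}, for small $h$ these values lie in a compact subset of $(0,\infty)$ independent of $\varepsilon$. Lemma~\ref{lem:int} provides $U$ of uniformly bounded degree with $|U|\asymp1$ on $|w|\le2$. In particular, $U(w)\to1$ whenever $w\to1$. Put
\begin{equation}\label{Pf}
P=\rho+bUF,\qquad f=\frac{d^\circ-\tilde VP}{b\psi}.
\end{equation}
The numerator is divisible by $b$ by the choice of $\rho$, and by $\psi$ by the choice of $U$. So $f$ is a real polynomial. We have $P\lu\chi$, so the numerator tends to $0$, while $b\psi\lu b_0$. The maximum principle on large circles gives $f\lu0$. By \eqref{scalar}, the controller $K=K^\circ+f\be_1v^T$ satisfies
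\begin{equation}\label{result}
K\lu L(\delta,\varepsilon),\qquad d[K]=\tilde VP.
\end{equation}

Let $\alpha\in(0,\alpha')$, and suppose that $P$ has a zero $w\in\cD_\alpha$ along a sequence $h\to0$. On $\cD_\alpha$, we have $\re\delta\ge-\alpha-o(1)$. Since $P\lu\chi$ and $\chi$ has no roots with $\re s\ge-\alpha$, the corresponding values of $\delta$ have no finite limit point. Then $UF=-\rho/b\to0$. Thus, at these zeros,
\begin{equation}\label{bad}
|\delta|\to\infty,\qquad F\to0.
\end{equation}

\subsubsection*{Step 6 (Choice of $F$)}
Take $V=1$ if $c>0$. If $c<0$, which is needed in Appendix~\ref{app:3}, take $V=1-\lambda\psi$ with a fixed $\lambda>1$. Then \eqref{VF} reduces to $F\lu\kappa$ and $F(w_i)\asymp ch^{-r}$. Note that $\delta\asymp1/h$ at $w_i$. In each of the following cases, we choose $F$ so that $P$ has no zeros in $\cD_\alpha$ for small $h$.

\emph{Case 1: $n_0\le\nu\le n$.} Take
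\begin{equation*}
F=\kappa(\delta)(1+\eta\delta)^{n-\nu+1},\qquad\eta=h^{1/(n-\nu+1)}.
\end{equation*}
Then $F\lu\kappa$ and $F(w_i)\asymp ch^{n_0-\nu}h^{\nu-n}=ch^{-r}$. Since $|1+\eta\delta|\ge1-o(1)$ on $\cD_\alpha$, \eqref{bad} is impossible.

\emph{Case 2: $\nu>n$.} Let $\gamma=r/(\nu-n_0)\in(0,1)$, fix an integer $J>2(1-\gamma)/\gamma$, and put $Q=\lfloor h^{(\gamma-1)/J}\rfloor$. Define $\theta_k$, $\tau$, and $S$ by
\begin{gather*}
\textstyle\sum_k\theta_kw^k=\frac{\psi(w)}{J+1}\bigl(1+w^Q+w^{Q^2}+\cdots+w^{Q^J}\bigr),\\
\textstyle\tau=h\sum_kk\theta_k,\qquad S=\frac1\tau\sum_k\theta_k(1-w^k).
\end{gather*}
Then $\theta_k\ge0$, $\sum_k\theta_k=1$, $\tau\asymp hQ^J\asymp h^\gamma$, and $Q\sqrt\tau\to0$. All exponents $k$ that occur satisfy $kh=O(\tau)$. Hence, $S\lu\delta$. Take $F=\kappa(S)$. Since $S(w_i)=1/\tau$, we have $F(w_i)\asymp c\tau^{n_0-\nu}\asymp ch^{-r}$.

Suppose that \eqref{bad} holds. Since $\kappa$ is not constant, $S$ is bounded, so $\sum_k\theta_k\re(1-w^k)=O(\tau)$. On $\cD_\alpha$, we have $|w^k|\le1+O(\tau)$. For $k=1$ and $k=1+Q^j$, $1\le j\le J$, the weights $\theta_k$ are bounded away from zero. For these $k$, therefore, $\re(1-w^k)=O(\tau)$ and
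\begin{equation*}
|1-w^k|^2=2\re(1-w^k)+|w^k|^2-1=O(\tau).
\end{equation*}
It follows that $w^{Q^j}=1+O(\sqrt\tau)$ for $j=0,\ldots,J$. Write $w=e^{-hs}$ with $hs=O(\sqrt\tau)$. If $Q^jhs=O(\sqrt\tau)$ for some $j<J$, then $Q^{j+1}hs\to0$. So $Q^{j+1}hs$ is the principal logarithm of $w^{-Q^{j+1}}$ and is again $O(\sqrt\tau)$. By induction, $Q^Jhs\to0$. Then $S=s(1+o(1))$ and $\delta=s(1+o(1))$. Thus, $\delta$ is bounded, which contradicts \eqref{bad}.

\emph{Case 3: $\nu<n_0$.} Let $j=n_0-\nu$, take $\Phi$ from Lemma~\ref{lem:Phi}, and put
\begin{gather*}
q=\lfloor h^{\frac1{n+2}-1}\rfloor,\qquad\tau=qh,\qquad\eta=(h/\tau^j)^{\frac1{r+1}},\\
F=c\,\tau^j\,\Phi(\psi w^q)\,(1+\eta\delta)^{r+1}.
\end{gather*}
Since $j+r\le n$, we have $h\le\eta=o(\tau)$ and $h=o(\tau^{j-1})$. Hence, $F\lu0=\kappa$ and $F(w_i)\asymp c\tau^j(\eta/h)^{r+1}=ch^{-r}$.

Here, $d^\circ/\tilde V=\chi+O(h)$ on compact sets and $\deg\chi<n_0$. So $\rho=\chi+O(h)$ as a polynomial in $\delta$. Under \eqref{bad},
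\begin{equation*}
\delta^j\rho/(cb)=1+o(1)+O(h|\delta|^{j-1}),
\end{equation*}
and the equation $P=0$ becomes
\begin{equation*}
(\tau\delta)^jU\Phi(\psi w^q)(1+\eta\delta)^{r+1}=-1+o(1+|\tau\delta|^{j-1}).
\end{equation*}
On $\cD_\alpha$, we have $|\psi w^q|\le1+o(1)$, so the factor multiplying $(\tau\delta)^j$ is bounded away from zero. Therefore, $\tau\delta$ is bounded. Along a subsequence, $\tau\delta\to s$ with $\re s\ge0$. Then $w\to1$, $w^q=(1-\tau\delta/q)^q\to e^{-s}$, and $\eta\delta\to0$. The limit $s^j\Phi(e^{-s})=-1$ contradicts Lemma~\ref{lem:Phi}.

In all three cases, $h\deg F\to0$ and $F=F_0+\psi F_1$, where $\deg F_0$ and the number of monomials in $F_1$ are uniformly bounded. By \eqref{Pf},
\begin{equation*}
f=\frac{d^\circ-\tilde V(\rho+bUF_0)}{b\psi}-\tilde VUF_1.
\end{equation*}
The fraction is a polynomial, because $f$ is, and its degree is uniformly bounded. Hence, the numbers of monomials in $P$, $f$, and $K$ are uniformly bounded, and their degrees are $o(1/h)$.

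\subsubsection*{Step 7 (Removal of $\varepsilon$)}
Under \eqref{sign}, we have $c>0$ and $V=1$, so $d[K]=P$. Choose $h_j\downarrow0$ so that, for large $j$, $\varepsilon=1/j$, and $h\le h_j$, the controller $K$ has the following properties: the uniform bounds above hold, $h\deg K\le1/j$, $\|K-L(\delta,1/j)\|\le1/j$ for $|\delta|\le j$, and $d[K]\ne0$ on $\cD_{\alpha'-1/j}$. Use this controller as $K_h$ for $h\in(h_{j+1},h_j]$. Since $L(\delta,1/j)\to\bar K(\delta)$, the resulting family is an implementation. It preserves the decay rate and has a bounded number of delays.

(ii) If \eqref{sign} fails, then $\chi(0)<0$. By \eqref{Delta}, $\Delta_h(0)=1$ and $\Delta_h(1)<0$ for small $h$. So $\Delta_h$ has a zero in $(0,1)$, which gives an unbounded solution.

\section{Proof of Theorem~\ref{th:2}}\label{app:2}
(i) This is Case~1 of Step~6, where $\deg F$ and, therefore, $\deg K$ are uniformly bounded. Step~7 keeps this bound.

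(ii) The matrix $\Gamma BK_hC$ has a rank of at most $\min\{m,l\}$. Expanding $\Delta_h$ in its minors, we obtain $\deg\Delta_h\le n+q_N\min\{m,l\}$. Stability and $\Delta_h(0)=1$ give $\Delta_h=\prod_j(1-z_jw)$ with $|z_j|<1$. By \eqref{Delta} and Hurwitz's theorem, at least $\nu$ of the numbers $z_j$ are $1+O(h)$. Hence,
\begin{equation*}
h^n\chi(0)(1+o(1))=\Delta_h(1)\le O(h^\nu)\,2^{\deg\Delta_h},
\end{equation*}
which implies \eqref{lower}.

To prove \eqref{upper}, apply Step~5 with $F=\kappa(\delta)$ and
\begin{equation*}
V=\bigl(1+(1-\tfrac1M)\psi\bigr)^M,\qquad M=\lceil(\nu-n)\log_2\tfrac1h\rceil.
\end{equation*}
We have $V(1)\asymp2^M\asymp h^{n-\nu}\asymp h^rF(w_i)$ and $\tilde V=(1+O(h))^M\lu1$. So \eqref{VF} holds. Since $\kappa$ is not constant, \eqref{bad} is impossible. On $\cD_\alpha$, we have $(1-1/M)|\psi|\le(1-1/M)e^{r\alpha h}<1$, so $V\ne0$. By \eqref{result}, $d[K]$ has no zeros in $\cD_\alpha$. By \eqref{Pf}, $\deg K$ exceeds $rM$ by at most a uniformly bounded amount. Step~7 completes the proof.

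\section{Proof of Theorem~\ref{th:3}}\label{app:3}
(i) If $c>0$, Theorem~\ref{th:1} applies. Let $c<0$. Put $\omega=e^{2\pi i/3}$ and, for a function $H$,
\begin{equation*}\textstyle
H^*(w)=H(\omega w)H(\omega^2w),\quad\Pi[H](w)=\frac13\sum_{j=0}^2H(\omega^jw).
\end{equation*}
Thus, $\Pi$ keeps the powers of $w$ that are divisible by three. Since $\psi_0(w)-\psi_0(\omega w)\not\equiv0$, we can fix $\lambda>1$ so that $V_0=1-\lambda\psi_0$ has no two zeros with the ratio $\omega$.

Let $H=(1-w)^{n_0+1}\psi_0V_0^*$. We claim that there is $\Theta\in\R[w]$ with
\begin{equation}\label{Theta}
V_0V_0^*-\Pi[H\Theta]=1.
\end{equation}
The polynomials $\Pi[H\Theta]$ form an ideal of $\R[w^3]$. Suppose that all of them vanish at some $w_*\ne0$. Taking $\Theta=1,w,w^2$, we find that $H$ vanishes at all three points $\omega^jw_*$. If $V_0$ vanishes at one of them, then at this point $V_0^*\ne0$, $\psi_0=1/\lambda$, and $w\ne1$, so $H\ne0$. Otherwise, $H\ne0$ at a nonreal one of them, by Lemma~\ref{lem:Euler}. Hence, there is no such $w_*$. Moreover, $\Pi[Hw^2]=H'(0)w^3+\cdots$ with $H'(0)\ne0$. So the ideal contains $w^3$. Since $V_0V_0^*-1\in w^3\R[w^3]$, \eqref{Theta} follows.

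Let $K$, $P$, and $V=1-\lambda\psi$ be as in Steps~5 and 6. Use the gains $K+\varphi\be_1v^T$ if $3$ divides $k$, and $K$ otherwise, where
\begin{equation*}
\varphi=h^{n_0}(1-w)\Theta P/V(1).
\end{equation*}
Since $1-w=h\delta$, we have $\varphi\lu0$. The number of monomials in $\varphi$ is uniformly bounded, and $h\deg\varphi\to0$.

Let $Z$ be the generating function of the additional scalar input. It is a series in $w^3$, and
\begin{equation*}
D[K]X-w\Gamma B\be_1Z,\qquad Z-\Pi[\varphi v^TCX]
\end{equation*}
are polynomials determined by the initial data. Writing the first relation at $w$, $\omega w$, and $\omega^2w$, we obtain a square linear system with polynomial coefficients for $X(w)$, $X(\omega w)$, $X(\omega^2w)$, and $Z(w)$. By \eqref{rank1} and \eqref{scalar}, $v^TG[K]\be_1=\beta$. So, by the Schur complement, the determinant of this system is
\begin{equation}\label{Xi}
\Xi=d[K]\,d[K]^*\bigl(1-\Pi[\varphi\beta/d[K]]\bigr).
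\end{equation}
If $\Xi\ne0$ on $\cD_\alpha$, then $X$ is analytic near $\cD_\alpha$, and the decay rate $\alpha$ is achieved. Substituting $d[K]=VP/V(1)$, we obtain
\begin{equation*}
\Xi=\frac{PP^*}{V(1)^3}\Bigl(VV^*-\Pi\bigl[h^{n_0}b\,(1-w)\psi V^*\Theta\bigr]\Bigr).
\end{equation*}
The last factor is a polynomial in $w$ of bounded degree, and it tends to $1$ by \eqref{Theta}. By Step~6, $PP^*\ne0$ on $\cD_\alpha$ for small $h$. Hence, $\Xi\ne0$ on $\cD_\alpha$. Step~7, with $\Xi$ in place of $d[K]$ and applied to both sets of gains, completes the proof.

(ii) The polynomial $\chi=-(s^2+s+1)$ is Hurwitz. For the double integrator,
\begin{equation*}
e^{Ah}=\begin{bmatrix}1&h\\0&1\end{bmatrix},\quad B_h:=h\Gamma B=\begin{bmatrix}h^2/2\\h\end{bmatrix},\quad C=[1,\ 0],
\end{equation*}
so $C(I+e^{Ah})^{-1}B_h=0$. Let $K^\pm=(K_h^{(0)}\pm K_h^{(1)})/2$. A nonzero solution $x(t_k)=w^{-k}x_++(-w)^{-k}x_-$ exists whenever the matrix
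\begin{equation*}
\begin{bmatrix}W(w)&-wB_hK^-(-w)C\\wB_hK^-(w)C&W(-w)\end{bmatrix}
\end{equation*}
is singular, where $W(w)=I-we^{Ah}-wB_hK^+(w)C$. At $w=0$, its determinant is $1$. From $C(I+e^{Ah})^{-1}B_h=0$, we obtain $\det W(-1)=4$ and $CW(-1)^{-1}B_h=0$. By the Schur complement, the determinant at $w=1$ equals $4\det W(1)=-4h^2K^+(1)$. It is negative for small $h$, because \eqref{impl} gives $K^+(1)\to1$. Hence, the determinant has a zero in $(0,1)$, which gives an unbounded solution.

\end{document}
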